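\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{intromain}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\vB}{\mathcal{B}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\vX}{\mathcal{X}}
\newcommand{\vY}{\mathcal{Y}}
\newcommand{\HS}{\mathrm{Homeo}_+(S^1)}
\newcommand{\HZ}{\mathrm{Homeo}_{\ZZ}(\RR)}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\rot}{\mathrm{rot}}
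\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\title[Forcing rotation numbers]{Rotation numbers forced by finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the subsets of $\RR/\ZZ$ that occur as the set of all rotation numbers taken by an element of a finitely presented group in its actions on the circle, a case left open by Calegari's work on dynamical forcing. They are the effectively closed symmetric sets containing $0$. In particular, a rotation number can be forced by a finitely presented group if and only if it is computable. The proof applies to whole semiconjugacy classes of actions, and rests on amalgamating left-ordered central extensions by the method of Clay and Ghaswala.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{action} of a group $G$ we mean a homomorphism $\rho:G\to\HS$. For $\alpha\in G$, let
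\[
\Rot(G,\alpha)=\{\rot(\rho(\alpha))\mid \rho \text{ is an action of } G\}\subset\RR/\ZZ,
\]
where $\rot$ is Poincar\'e's rotation number. This set contains $0$ and is symmetric under $x\mapsto -x$. Following Calegari \cite{Cal06}, a number $\theta\in\RR/\ZZ$ is \emph{forced} by $(G,\alpha)$ if $\Rot(G,\alpha)=\{0,\pm\theta\}$.

These sets measure how much dynamics can be dictated by group relations alone. Calegari proved that the sets $\Rot(G,\alpha)$ with $G$ countable are exactly the closed symmetric sets containing $0$. For finitely presented groups he obtained partial results: every such set can be approximated from above, and the numbers that can be forced form an infinitely generated $\QQ$-module containing infinitely many algebraically independent numbers \cite{Cal06}. Further explicit irrational rotation numbers occur in finitely presented relatives of Thompson's group $T$, and were used by Zhuang \cite{Zhu08} and by Fournier-Facio and Lodha \cite{FFL} to produce irrational values of stable commutator length. All of these numbers come from particular geometric or arithmetic constructions, and to our knowledge the following has remained open.

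\begin{problem}\label{problem}
Which numbers can be forced by finitely presented groups? More generally, which sets are of the form $\Rot(G,\alpha)$ with $G$ finitely presented?
\end{problem}

This paper solves Problem \ref{problem}. The obvious strategy is to force the desired behaviour with infinitely many relations and then to apply Higman's embedding theorem \cite{Hig61}. Bludov and Glass proved a version of that theorem for left-orderable groups \cite{BG09}, but on the circle the strategy fails. The last step of Higman's construction conjugates an element $k$ to $k\alpha$, where $k$ commutes with $\alpha$, and this implies that $\alpha$ has rotation number zero.

We therefore place all but finitely many of our relations in a subgroup that is meant to fix a point. A finitely presented group enforcing these relations must then be attached along that subgroup without destroying the action. For this we use the idea of Clay and Ghaswala \cite{CG19}: an amalgamation problem for groups acting on the circle can be lifted to left-ordered central extensions, solved there with the amalgamation theorem of Bludov and Glass, and pushed back down. It remains to show that relations inside one point stabilizer can control an action that has no fixed point. We do this by using Thompson's group $T$ as a system of coordinates.

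The method controls much more than one rotation number. For a finitely generated group $H$, let $\vX(H)$ be the set of semiconjugacy classes of actions of $H$. A homomorphism $\phi:H\to G$ induces a map $\phi^*:\vX(G)\to\vX(H)$. A subset of $\vX(H)$ is \emph{symmetric} if it is invariant under reflecting the circle. It is \emph{effectively closed} if an algorithm can list basic open sets that exhaust its complement (Definition \ref{effective}). Our main result is the following.

\begin{intromain}\label{main}
Let $H$ be a finitely presented group and let $X\subset\vX(H)$. The following conditions are equivalent:
\begin{enumerate}
\item $X=\phi^*\vX(G)$ for some homomorphism $\phi$ from $H$ to a finitely presented group $G$.
\item $X=\phi^*\vX(G)$ for some homomorphism $\phi$ from $H$ to a finitely generated, recursively presented group $G$.
\item $X$ is effectively closed and symmetric, and contains the class of the trivial action.
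\end{enumerate}
\end{intromain}

Classifications in terms of computability are known in other settings, notably Hochman's for subactions of shifts of finite type \cite{Hoc09} and Heuer's for stable commutator length in recursively presented groups \cite{Heu}.

When $H=\ZZ$ we have $\vX(H)=\RR/\ZZ$, and a subset is effectively closed if its complement is the union of a recursively enumerable family of open arcs with rational endpoints. This gives the answer to Problem \ref{problem}, which turns out to be the same for hyperbolic groups.

\begin{proposition}\label{numbers}
A set $X\subset\RR/\ZZ$ equals $\Rot(G,\alpha)$ for some finitely presented group $G$ and some $\alpha\in G$ if and only if it is effectively closed, symmetric and contains $0$. A number can be forced by a finitely presented group if and only if it is computable. In both statements the group can be chosen to be word hyperbolic.
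\end{proposition}

Thus every real algebraic number can be forced, as can $e$ and $\pi$. The real numbers whose classes modulo $\ZZ$ can be forced form a real closed field.

The space of representations of a finitely generated group in a real algebraic group has finitely many connected components. Mann asked whether this persists for actions of surface groups on the circle \cite{Mann}. We find that it fails badly for hyperbolic groups in general.

\begin{proposition}\label{components}
There is a word hyperbolic group $G$ for which $\mathrm{Hom}(G,\HS)$ has uncountably many connected components and is not locally connected.
\end{proposition}

Section \ref{background} fixes terminology and shows that condition (3) of Theorem \ref{main} is necessary. Section \ref{amalgamation} carries out the amalgamation. In Section \ref{encoding} we encode an effectively closed set by relations in a point stabilizer and prove Theorem \ref{main}. Section \ref{special} deduces Propositions \ref{numbers} and \ref{components}.

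\section{Background and effective framework}\label{background}

Write $S^1=\RR/\ZZ$. Let $z$ be the translation $x\mapsto x+1$, and let $\HZ$ be the group of increasing homeomorphisms of $\RR$ commuting with $z$. Its elements are the lifts of the elements of $\HS$. The translation number $\tau(g)=\lim g^k(0)/k$ is invariant under conjugation, is additive on commuting elements, and satisfies
\begin{equation}\label{estimate}
|g^k(x)-x-k\tau(g)|<1 \quad\text{for all } x\in\RR,\ k\in\ZZ.
\end{equation}
In particular $\tau$ is continuous. Lifts of commuting homeomorphisms commute, because $fgf^{-1}=z^mg$ implies $\tau(g)=m+\tau(g)$. See \cite{Ghys} for this material. We write $\FF(S)$ for the free group on $S$, and we abbreviate ``recursively enumerable'' to r.e.

\begin{definition}
Let $\rho$ be an action of a group $H$ with finite generating set $S$. A choice of lifts of the elements of $\rho(S)$ defines a homomorphism $\wt\rho:\FF(S)\to\HZ$. We call $\tau\circ\wt\rho:\FF(S)\to\RR$ a \emph{translation function} of $\rho$. Two actions are \emph{semiconjugate} if they have a translation function in common.
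\end{definition}

By work of Ghys and Matsumoto this agrees with the usual notion of semiconjugacy \cite{Ghys,Mat86}. Changing the lifts adds a homomorphism $\FF(S)\to\ZZ$ to the translation function, and reflecting the circle changes its sign.

An action is semiconjugate to the trivial action if and only if it has a global fixed point. Indeed, lifts with a common fixed point have translation function zero. Conversely, if $\tau\circ\wt\rho=0$ then the orbit of $0$ is bounded by \eqref{estimate}, and its supremum is fixed.

A central element $z>1$ of a left-ordered group $(E,<)$ is \emph{cofinal} if every element of $E$ lies between two powers of $z$. Such orderings give actions on the circle by the following standard construction.

\begin{construction}[see \cite{Ghys,CG19}]\label{realization}
Let $(E,<)$ be a countable left-ordered group with a positive, cofinal, central element $z$. The dynamical realization of $<$ can be normalized to an embedding $E\to\HZ$ that sends $z$ to the unit translation and makes $g\mapsto g(0)$ increasing. It descends to an action of $E/\langle z\rangle$. The translation number of $g\in E$ is
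\[
\tau_<(g)=\lim_{k\to\infty} m_k/k,\quad\text{where } z^{m_k}\le g^k<z^{m_k+1}.
\]
Hence $\tau_<$ is invariant under conjugation, and $\tau_<(g)>0$ implies $g>1$.
\end{construction}

A set of left orderings of a group is \emph{normal} if it is invariant under conjugation. We use two theorems of Bludov and Glass \cite{BG09}.

\begin{theorem}\label{bg-amalgam}
Let $(E_1,<_1)$ and $(E_2,<_2)$ be left-ordered groups whose orderings agree on a common subgroup $C$. Suppose that $<_i$ belongs to a normal set $\vN_i$ of left orderings of $E_i$ for $i=1,2$, and that $\vN_1$ and $\vN_2$ restrict to the same set of orderings of $C$. Then $E_1*_CE_2$ has a left ordering extending $<_1$ and $<_2$.
\end{theorem}

\begin{theorem}\label{bg-higman}
Every finitely generated, recursively presented, left-orderable group embeds in a finitely presented left-orderable group.
\end{theorem}

We now make precise the effective notions in Theorem \ref{main}.

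\begin{definition}\label{effective}
Let $H$ have finite generating set $S$. A \emph{box} is a subset of $\RR^{\FF(S)}$ defined by requiring finitely many coordinates to lie in given bounded open intervals with rational endpoints. For $X\subset\vX(H)$, let $\wt X\subset\RR^{\FF(S)}$ be the set of all translation functions of actions whose classes lie in $X$. We call $X$ \emph{effectively closed} if the complement of $\wt X$ is the union of an r.e.\ family of boxes.
\end{definition}

The next observation, due to Deroin, Kleptsyn and Navas \cite{DKN07}, lets us work in compact sets of actions.

\begin{lemma}\label{lipschitz}
Every action $\rho$ of a group with a generating set $S$ of size $n\geq 1$ is conjugate in $\HS$ to an action in which the generators are $4n$-bi-Lipschitz.
\end{lemma}
\begin{proof}
The measure $\mu=\sum_{w\in\FF(S)}(4n)^{-|w|}\rho(w)_*\mathrm{Leb}$ is finite, has no atoms and has full support. It satisfies $\rho(g)_*\mu\le 4n\mu$ for $g\in S^{\pm1}$. Conjugate by a homeomorphism carrying $\mu$ to a multiple of Lebesgue measure.
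\end{proof}

For positive integers $m,\lambda,C$, let $\vB=\vB(m,\lambda,C)$ be the set of $m$-tuples $\eta$ of $\lambda$-bi-Lipschitz elements of $\HZ$ with $|\eta_j(0)|\le C$ for all $j$. It is compact in the uniform metric. A \emph{test} is an open subset of $\vB$ specified by finitely many conditions of the form
\[
w(\eta)(x)\in I \quad\text{or}\quad \tau(w(\eta))\in I.
\]
Here $x\in\QQ$, the interval $I$ is open with rational or infinite endpoints, and $w$ is a word in $m$ letters. We allow $w$ to contain, as constants, piecewise linear elements of $\HZ$ defined over $\QQ$. A subset of $\vB$ is \emph{effectively closed} if its complement is the union of an r.e.\ family of tests.

\begin{lemma}\label{covers}
If $\vY\subset\vB$ is effectively closed, then the set of finite families of tests that cover $\vY$ is r.e., uniformly in $m,\lambda,C$ and the enumeration defining $\vY$.
\end{lemma}
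\begin{proof}
By compactness, a finite family covers $\vY$ if and only if it covers $\vB$ after adding finitely many of the tests that enumerate $\vB\setminus\vY$. So it suffices to enumerate the finite covers of $\vB$.

Given a test, let $\psi(\eta)$ be the least of the distances from its quantities $w(\eta)(x)$ and $\tau(w(\eta))$ to the complements of their intervals, truncated at $1$. The test is the set where $\psi>0$. Each function $\eta\mapsto w(\eta)(x)$ is Lipschitz on $\vB$ with a computable constant. Together with \eqref{estimate}, this shows that $\psi$ has a computable modulus of continuity, and that it can be computed to any accuracy on rational piecewise linear tuples. The tuples in $\vB$ that are affine between consecutive points of $\frac1N\ZZ$ form a rational polytope, which comes within $\lambda/N$ of every point of $\vB$. Hence for finitely many tests we can compute $\min_{\vB}\max_i\psi_i$ to any accuracy. The tests cover $\vB$ exactly when this number is positive.
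\end{proof}

\begin{proposition}\label{necessary}
In Theorem \ref{main}, condition (2) implies condition (3).
\end{proposition}
\begin{proof}
The set $X=\phi^*\vX(G)$ is clearly symmetric and contains the trivial class. Let $g_1,\dots,g_n$ generate $H$, and choose a recursive presentation of $G$ on $m$ generators, of which the first $n$ are the $\phi(g_i)$. Let $\vY_C\subset\vB(m,4m,C)$ be the set of tuples that project to actions of $G$. A tuple lies outside $\vY_C$ exactly when $r(\eta)(x)\in(x+k,x+k+1)$ for some relator $r$, some $x\in\QQ$ and some $k\in\ZZ$. So $\vY_C$ is effectively closed, uniformly in $C$.

Consider a box $B$ that confines each of the coordinates $g_1,\dots,g_n$ to $(1-C,C-1)$. Such boxes, for varying $C$, form a basis of the product topology. By Lemma \ref{lipschitz} and \eqref{estimate}, the set $\wt X\cap\ol B$ is the intersection of $\ol B$ with the image of the compact set $\vY_C$ under the continuous map
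\[
\eta\mapsto\big(w\mapsto\tau(w(\eta_1,\dots,\eta_n))\big).
\]
Thus $\wt X$ is closed, and its complement is the union of those boxes $B$ for which $\wt X\cap\ol B=\emptyset$. This last condition says that a certain finite family of tests covers $\vY_C$, so it is r.e.\ by Lemma \ref{covers}.
\end{proof}

\section{Imposing relations by amalgamation}\label{amalgamation}

The aim of this section is to express, by finitely many generators and relations, that certain elements have a common fixed point and satisfy a given r.e.\ set of relations. The presentation is modelled on the final step in Higman's proof \cite{Hig61}.

\begin{construction}\label{attach}
Let $\Gamma$ be a finitely presented group, let $S$ be a finite family of elements of $\Gamma$, and let $R\subset\FF(S)$ be r.e.

Let $L$ be the quotient of $\FF(S)$ by the intersection of the kernels of all homomorphisms to left-orderable groups that kill $R$. It embeds in a product of left-orderable groups, so it is left-orderable. A word $w$ is trivial in $L$ if and only if $w=1$ is a consequence of $R$ and the first-order axioms for left-ordered groups. By the completeness theorem the set of such words is r.e. Theorem \ref{bg-higman} therefore embeds $L$ in a finitely presented left-orderable group $K$. Write $\ol w\in K$ for the image of $w\in\FF(S)$, and define
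\[
\Gamma[S,R]=\big\langle\, \Gamma,\ K,\ y \ \big|\ kx=xk,\ \ y\ol xy^{-1}=\ol x\,x \quad (k\in K,\ x\in S)\,\big\rangle.
\]
It suffices to let $k$ run over generators of $K$, so $\Gamma[S,R]$ is finitely presented.
\end{construction}

\begin{lemma}\label{consequences}
In $\Gamma[S,R]$ the elements of $S$ satisfy the relations $R$. In every action of $\Gamma[S,R]$ they have a common fixed point.
\end{lemma}
\begin{proof}
Since $K$ commutes with $S$, we have $y\ol wy^{-1}=\ol w\,w$ for every $w\in\FF(S)$. If $w\in R$ then $\ol w=1$, so $w=1$.

Given an action, choose a lift $\wt y$ of $y$ and, for each $x\in S$, a lift $x_1$ of $\ol x$. Then $x_2=x_1^{-1}\wt yx_1\wt y^{-1}$ is a lift of $x$. For $w\in\FF(S)$, let $w_1$ and $w_2$ be the corresponding words in the lifts $x_1$ and $x_2$. Every lift of the first kind commutes with every lift of the second kind, so $\wt yw_1\wt y^{-1}=w_1w_2$ and $\tau(w_1)=\tau(w_1)+\tau(w_2)$. Thus $\tau(w_2)=0$ for all $w$, and $S$ has a common fixed point.
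\end{proof}

The next proposition says that, up to semiconjugacy, no other constraint has been introduced. Its proof follows the lifting method of \cite{CG19}. The normal sets of orderings are essentially those used there to amalgamate along convex subgroups \cite[Proposition 1.1]{CG19}.

\begin{proposition}\label{extension}
Let $\rho$ be an action of $\Gamma$ in which the elements of $S$ have a common fixed point and satisfy the relations $R$. Then $\Gamma[S,R]$ has an action whose pullback to $\Gamma$ is semiconjugate to $\rho$.
\end{proposition}
\begin{proof}
Let $E_1\subset\HZ$ be the group of all lifts of elements of $\rho(\Gamma)$. Let $p\in\RR$ lie over a common fixed point of $S$, and let $P$ be the stabilizer of $p$ in $E_1$. The lifts of the elements of $\rho(S)$ that fix $p$ satisfy $R$. As $P$ acts faithfully on the line it is left-orderable, so these lifts define a homomorphism $\psi:L\to P$. Form the HNN extension
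\[
P'=\big\langle\, K\times P,\ y\ \big|\ y(l,1)y^{-1}=(l,\psi(l))\quad(l\in L)\,\big\rangle.
\]

We claim that every left ordering of $P$ extends to $P'$. Let $N$ be the kernel of the retraction $P'\to K$ that kills $P$ and $y$. It meets every conjugate of the edge group $L\times1$ trivially, and it meets $K\times P$ in $P$. By Bass--Serre theory, $N$ is the free product of $P$, some conjugates of $P$, and a free group. A free product of left-orderable groups is left-orderable, and by Theorem \ref{bg-amalgam} with $C$ trivial, any left ordering of the free factor $P$ extends to $N$. It then extends lexicographically to $P'$, because $P'/N\cong K$ is left-orderable.

Now set $E_2=P'\times\langle z\rangle$ and $C=P\times\langle z\rangle$, so that $C$ is a subgroup of both $E_1$ and $E_2$. Let $\vN_i$ be the set of left orderings $<$ of $E_i$ for which $z$ is positive and cofinal and $\tau_<$ vanishes on $P$. This set is normal, since $z$ is central and $\tau_<$ is invariant under conjugation.

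For an ordering in $\vN_i$ we have $\tau_<(gz^m)=m$ for all $g\in P$. So its restriction to $C$ is lexicographic: $gz^m$ is positive if and only if either $m>0$, or $m=0$ and $g$ is positive in some left ordering $\prec$ of $P$. Moreover, every left ordering $\prec$ of $P$ occurs in this way for both values of $i$. On $E_1$, define $<_1$ by declaring $g$ positive if $g(p)>p$, or if $g\in P$ and $g\succ1$. On $E_2$, extend $\prec$ to $P'$ and define $<_2$ lexicographically, comparing powers of $z$ first. Therefore $\vN_1$ and $\vN_2$ restrict to the same set of orderings of $C$.

Fix $\prec$. By Theorem \ref{bg-amalgam}, the group $E=E_1*_CE_2$ has a left ordering $<$ extending $<_1$ and $<_2$. The element $z$ is central in $E$, so the elements lying between two powers of $z$ form a subgroup. This subgroup contains $E_1$ and $E_2$, and hence $z$ is cofinal. Construction \ref{realization} now gives an action of $E/\langle z\rangle$.

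The maps $\rho:\Gamma\to E_1/\langle z\rangle$, $K\to P'$ and $y\mapsto y$ respect the defining relations of $\Gamma[S,R]$. They give a homomorphism $\Gamma[S,R]\to E/\langle z\rangle$, and thus an action of $\Gamma[S,R]$. By the definition of $<_1$, the function $\tau_<$ agrees on $E_1$ with the original translation number. So the new action of $\Gamma$ is semiconjugate to $\rho$.
\end{proof}

\section{Encoding sets of actions in a point stabilizer}\label{encoding}

Let $T\subset\HS$ be Thompson's group. Its elements are the piecewise linear homeomorphisms that preserve the dyadic rationals, have dyadic breakpoints, and have slopes that are powers of $2$. Let $F$ be the stabilizer of $0$ in $T$, and let $\sigma\in T$ be the half turn. The stabilizer of $\frac12$ is then $\sigma F\sigma$.

We recall from \cite{CFP96} that $T$ is finitely presented, that $F$ is finitely generated, and that $F$ acts transitively on increasing $k$-tuples of dyadic rationals in $(0,1)$ for every $k$. Consequently $T$ is transitive on pairs of distinct dyadic points of $S^1$, and on positively oriented triples of them. Elements of $F$ that agree at a dyadic point can be spliced together there.

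We regard a homeomorphism of $S^1$ fixing $0$ as a homeomorphism of $[0,1]$. Put
\[
J=[\tfrac18,\tfrac78],\qquad J_0=[\tfrac18,\tfrac38]\cup[\tfrac58,\tfrac78],
\]
and fix $e\in F$, supported in $J$, with $e(\frac58)<\frac38$. We need four elementary lemmas. The first writes an arbitrary homeomorphism in terms of $\sigma$ and homeomorphisms fixing $0$.

\begin{lemma}\label{fragment}
Let $\lambda\ge2$. Every $\lambda$-bi-Lipschitz element of $\HS$ can be written as $\eta_1\sigma\eta_2\sigma\cdots\eta_{128}\sigma$, where each $\eta_j$ is $\lambda^4$-bi-Lipschitz and supported in $J$.
\end{lemma}
\begin{proof}
Choose a lift $g$ with $|g(x)-x|<2$ for all $x$, and set $g_t=(1-t)\,\mathrm{id}+tg$. Then $g$ is the product of the $64$ maps $u=g_{l/64}\,g_{(l-1)/64}^{-1}$. Each of these is $\lambda^2$-bi-Lipschitz and moves points by less than $\frac1{32}$. Given such a $u$, let $u'$ be supported in $J$, equal to $u$ on $[\frac14,\frac34]$, and affine on the two remaining parts of $J$. Its slopes on those parts lie in $[\frac34,\frac54]$, so $u'$ is $\lambda^2$-bi-Lipschitz. On the circle, $u''=\sigma (u')^{-1}u\sigma$ is supported in $[\frac14,\frac34]$ and is $\lambda^4$-bi-Lipschitz, and $u=u'\sigma u''\sigma$.
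\end{proof}

The next two lemmas turn a disjunction of inequalities into a system of equations. If $u,v,w$ are increasing homeomorphisms of $[0,1]$, call $u$ a \emph{mean} of $v$ and $w$ if $uv^{-1}u=w$.

\begin{lemma}\label{means}
Let $v$ and $w$ be increasing homeomorphisms of $[0,1]$.
\begin{enumerate}
\item Every mean $u$ of $v$ and $w$ satisfies $u(x)\ge\min\{v(x),w(x)\}$ for all $x$.
\item If $v$ and $w$ are supported in $J$, then they have a mean $u$ supported in $J$. If also $\min\{v(\frac58),w(\frac58)\}<\frac38$, then $u$ can be chosen with $u(\frac58)<\frac38$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equation says that $r=uv^{-1}$ is a square root of $wv^{-1}$. Thus $v(x),u(x),w(x)$ are consecutive points of an orbit of $r$. Orbits are monotone, which gives (1).

For (2), on each component of the set of points that it moves, $wv^{-1}$ is conjugate to a translation of $\RR$. Halving these translations gives a square root $r$ with the same fixed points. If $v(\frac58)=w(\frac58)$, then $u=rv$ takes the same value at $\frac58$. Otherwise the interval between $v(\frac58)$ and $w(\frac58)$ is a fundamental domain in one component, and the conjugacy may be chosen freely on it. We can therefore make $u(\frac58)$ any interior point of that interval.
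\end{proof}

\begin{lemma}\label{double-coset}
If $v$ is supported in $J$ and $v(\frac58)<\frac38$, then $v=ded'$ for some homeomorphisms $d,d'$ supported in $J_0$.
\end{lemma}
\begin{proof}
Both $v$ and $e$ map $[\frac38,\frac58]$ into $(\frac18,\frac38)$. Choose $d$ supported in $[\frac18,\frac38]$ with $de=v$ on $[\frac38,\frac58]$, and put $d'=(de)^{-1}v$.
\end{proof}

The last lemma stores infinitely many unknowns in one generator. It is a well-known device in the study of distortion, see \cite{CF06,LRM18}. We write $[g,h]=ghg^{-1}h^{-1}$.

\begin{lemma}\label{packing}
There are $s,t\in F$ with the following property. For every sequence $(u_k)_{k\ge0}$ of homeomorphisms supported in $J$, there is an increasing homeomorphism $a$ of $[0,1]$ with $[s^{-k}as^k,t]=u_k$ for all $k$.

Likewise, there are $s_0,t_0\in F$ fixing $\frac12$ such that every sequence supported in $J_0$ has the form $[s_0^{-k}bs_0^k,t_0]$, for some increasing homeomorphism $b$ of $[0,1]$ fixing $\frac12$.
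\end{lemma}
\begin{proof}
Choose $t$, supported in a compact interval $J'$ with $J\subset J'\subset(0,1)$, so that $t(J)$ lies strictly to the right of $J$. Choose $s$ so that $s(J')$ lies strictly to the right of $J'$. The intervals $s^kt^i(J)$ with $i,k\ge0$ are then pairwise disjoint. Let $a$ equal $s^kt^iu_kt^{-i}s^{-k}$ on $s^kt^i(J)$, and the identity elsewhere.

The map $s^{-k}as^k$ preserves $J'$ and agrees there with $\prod_{i\ge0}t^iu_kt^{-i}$. Its conjugate by $t$ is the same map with the factor $i=0$ removed. Hence the commutator is $u_k$. For the second statement, carry out this construction in $(0,\frac12)$ and in $(\frac12,1)$ simultaneously.
\end{proof}

We can now write down the group. For the rest of the section, let $H$ be a finitely presented group with generators $g_1,\dots,g_n$, and let $X\subset\vX(H)$ satisfy condition (3) of Theorem \ref{main}.

\begin{construction}\label{the-group}
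Let $m=128n$ and take letters $h_1,\dots,h_m$. Put $W_1=h_1\sigma h_2\sigma\cdots h_{128}\sigma$, and define $W_2,\dots,W_n$ in the same way from the subsequent blocks of $128$ letters. Let $\vY$ be the set of tuples $\eta=(\eta_1,\dots,\eta_m)$ of $(4n)^4$-bi-Lipschitz homeomorphisms supported in $J$ such that $g_i\mapsto W_i(\eta)$ defines an action of $H$ whose class lies in $X$. By Lemmas \ref{lipschitz} and \ref{fragment}, every class in $X$ arises from some $\eta\in\vY$.

Taking the lifts that fix $0$, we regard $\vY$ as a subset of $\vB(m,(4n)^4,1)$. A tuple lies outside $\vY$ exactly when some $\eta_j$ moves a rational point of $[0,1]\setminus J$, or some relator of $H$ moves a rational point by a non-integer amount, or the resulting translation function lies in one of the boxes that enumerate the complement of $\wt X$. So $\vY$ is effectively closed, and in particular compact.

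Call a word $w=fh_j^{\pm1}f'$ \emph{admissible} if $f,f'\in F$, the interval $f'(J)$ contains $J$, and $ff'$ is supported in $J$. This is a decidable condition. It ensures that $w(\eta)=(ff')\big((f')^{-1}\eta_j^{\pm1}f'\big)$ is supported in $J$ for all $\eta\in\vY$. A \emph{clause} is a finite list $(w_1,\dots,w_l)$ of admissible words such that
\[
\min_i\, w_i(\eta)(\tfrac58)<\tfrac38\quad\text{for every }\eta\in\vY.
\]
By Lemma \ref{covers}, the set of clauses is r.e.

Let $\Gamma$ be the quotient of $T*\FF(h_1,\dots,h_m,a,b)$ by the relators of $H$ evaluated on $W_1,\dots,W_n$. It is finitely presented, and $g_i\mapsto W_i$ defines a homomorphism $H\to\Gamma$. Let $S$ consist of finitely many generators of $F$ together with $h_1,\dots,h_m,a,b$. Let $S'$ consist of finitely many generators of $\sigma F\sigma$ together with $b$.

Enumerate the clauses. When $(w_1,\dots,w_l)$ appears, put $v_1=w_1$. Let $v_2,\dots,v_l$ be the first $l-1$ words $[s^{-k}as^k,t]$ that have not yet been used, and let $d,d'$ be the first two words $[s_0^{-k}bs_0^k,t_0]$ that have not yet been used. Record the relations
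\begin{equation}\label{relations}
v_iv_{i-1}^{-1}v_i=w_i\quad(2\le i\le l),\qquad v_l=ded'.
\end{equation}
Writing elements of $F$ as words in its generators, we obtain an r.e.\ set $R\subset\FF(S)$. Finally, apply Construction \ref{attach} twice to get the finitely presented group
\[
G=\big(\Gamma[S,R]\big)[S',\emptyset],
\]
and let $\phi$ be the composite $H\to\Gamma\to G$.
\end{construction}

\begin{proposition}\label{enough}
We have $X\subset\phi^*\vX(G)$.
\end{proposition}
\begin{proof}
Represent a given class in $X$ by some $\eta\in\vY$. Let $T$ act in the standard way and let $h_j$ act by $\eta_j$. For each clause, repeated use of Lemma \ref{means}(2) gives homeomorphisms $v_2,\dots,v_l$ supported in $J$ that satisfy the first $l-1$ equations of \eqref{relations}. They can be chosen so that $v_i(\frac58)<\frac38$ as soon as one of $w_1(\eta),\dots,w_i(\eta)$ sends $\frac58$ below $\frac38$. By the definition of a clause we then have $v_l(\frac58)<\frac38$, and Lemma \ref{double-coset} solves the last equation with $d,d'$ supported in $J_0$.

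No commutator word is used twice, so Lemma \ref{packing} provides values of $a$ and $b$ that realize these solutions for all clauses at once. We obtain an action of $\Gamma$ in which $S$ fixes $0$ and satisfies $R$, and in which $S'$ fixes $\frac12$. By Proposition \ref{extension}, a semiconjugate action extends to $\Gamma[S,R]$. Having a common fixed point is invariant under semiconjugacy, so $S'$ still has one. A second application of Proposition \ref{extension} gives the required action of $G$.
\end{proof}

\begin{proposition}\label{no-more}
We have $\phi^*\vX(G)\subset X$.
\end{proposition}
\begin{proof}
Let $\rho$ be an action of $G$. By Lemma \ref{consequences}, the relations \eqref{relations} hold, $\rho(S)$ fixes a point $p$, and $\rho(S')$ fixes a point $q$.

\medskip
\noindent\textbf{Step 1: coordinates.} Since $\rho(F)$ fixes $p$, the formula $\iota(u(0))=\rho(u)(p)$ for $u\in T$ defines a $T$-equivariant map $\iota$ from the dyadic points of $S^1$ to $S^1$.

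Suppose that $\iota$ is constant. Then $\rho(\sigma)$ fixes $p$, and hence so does every $\rho(W_i)$. In this case $\rho\phi$ is semiconjugate to the trivial action, whose class is in $X$.

Otherwise $\iota$ is injective, by transitivity on pairs. By transitivity on positively oriented triples, it either preserves or reverses the cyclic order. Since $X$ is symmetric, we may conjugate $\rho$ so that $\iota$ preserves the cyclic order and $p=0$. Lift $\iota$ to an increasing map $\wt\iota:\ZZ[\frac12]\to\RR$ that commutes with $z$ and fixes $0$, and put
\[
\pi(x)=\sup\{r\in\ZZ[\tfrac12]\mid\wt\iota(r)\le x\}.
\]
The map $\pi$ is nondecreasing and commutes with $z$. Since $\pi\wt\iota$ is the identity, $\pi$ has dense image and is therefore continuous. It maps $[0,1]$ onto $[0,1]$, and the equivariance of $\iota$ gives $\pi\rho(u)=u\pi$ on the circle for all $u\in T$.

The point $\pi(q)$ is fixed by $\sigma F\sigma$, so $\pi(q)=\frac12$. From now on we view $q$ as a point of $(0,1)$, and the group generated by $\rho(S)$ as acting on $[0,1]$.

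\medskip
\noindent\textbf{Step 2: every clause contains a word $w_i$ with $\rho(w_i)(q)<q$.} The words $d$ and $d'$ involve only $b$, $s_0$ and $t_0$, and $s_0,t_0\in\sigma F\sigma$. So $\rho(d)$ and $\rho(d')$ fix $q$. Also $\pi(\rho(e)(q))=e(\frac12)<\frac12$, so $\rho(e)(q)<q$. Lemma \ref{means}(1) and \eqref{relations} now give
\[
\min_i\rho(w_i)(q)\le\rho(v_l)(q)=\rho(d)\big(\rho(e)(q)\big)<\rho(d)(q)=q.
\]

\medskip
\noindent\textbf{Step 3: there is $\eta\in\vY$ with $\pi\rho(h_j)=\eta_j\pi$ for all $j$.} Suppose not, and consider any $\eta\in\vY$. There are $j$ and $x\in[0,1]$ with $\eta_j(\pi(x))\neq\pi(\rho(h_j)(x))$. Replacing $(h_j,x)$ by $(h_j^{-1},\rho(h_j)(x))$ if necessary, we find a letter $h=h_j^{\pm1}$ with
\[
h(\eta)(\pi(x))<\pi(\rho(h)(x)).
\]
In particular $\pi(x)<1$. By continuity we can choose dyadic rationals $x_1,x_2,y_1,y_2$ in $(0,1)$ with
\[
\pi(x)<x_1<x_2\quad\text{and}\quad h(\eta)(x_2)<y_1<y_2<\pi(\rho(h)(x)).
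\]

Let $I\subset(0,1)$ be a compact interval with dyadic endpoints whose interior contains $J$ and these four points. Choose $f'\in F$ with $f'(J)=I$, $f'(\frac12)=x_1$ and $f'(\frac58)=x_2$. Choose $f\in F$ that agrees with $(f')^{-1}$ outside $I$ and satisfies $f(y_1)=\frac38$ and $f(y_2)=\frac12$. Then $w=fhf'$ is admissible, and $w(\eta)(\frac58)<\frac38$.

On the other hand $\pi(\rho(f')(q))=x_1>\pi(x)$, so $\rho(f')(q)>x$. It follows that $\pi(\rho(hf')(q))>y_2$, and then that $\pi(\rho(w)(q))>\frac12$. Thus $\rho(w)(q)>q$.

We have shown that the open sets $\{\eta\mid w(\eta)(\frac58)<\frac38\}$ cover $\vY$, as $w$ ranges over the admissible words with $\rho(w)(q)>q$. Since $\vY$ is compact and nonempty, finitely many of these words form a clause. This contradicts Step 2.

\medskip
For $\eta$ as in Step 3 we have $\pi\rho(W_i)=W_i(\eta)\pi$ on the circle for all $i$. The same equations hold on $\RR$ for suitable lifts. Since $\pi$ is at bounded distance from the identity, $\rho\phi$ shares a translation function with the action $g_i\mapsto W_i(\eta)$. The class of that action lies in $X$.
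\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{necessary}. If (3) holds, then the finitely presented group of Construction \ref{the-group} satisfies $\phi^*\vX(G)=X$ by Propositions \ref{enough} and \ref{no-more}.
\end{proof}

\section{Special cases of forcing}\label{special}

We return to the case $H=\ZZ=\langle g\rangle$. Its translation functions are the maps $g^k\mapsto k\theta$ with $\theta\in\RR$, so the rotation number identifies $\vX(\ZZ)$ with $\RR/\ZZ$. These functions form a line in $\RR^{\langle g\rangle}$ whose complement is the union of an r.e.\ family of boxes. A box meets this line in an open interval whose endpoints, when finite, are rational and can be computed from the box. So Definition \ref{effective} agrees with the definition for subsets of $\RR/\ZZ$ given in the introduction.

\begin{proof}[Proof of Proposition \ref{numbers}]
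The first statement is Theorem \ref{main} for $H=\ZZ$, with $\alpha=\phi(g)$.

If $\theta$ is computable, we can enumerate the rational arcs whose closures miss $\{0,\pm\theta\}$, so this set is effectively closed. Conversely, suppose that $\{0,\pm\theta\}$ is effectively closed, and fix a closed rational arc that meets it only in $\theta$. Delete the enumerated open arcs from this arc one at a time. By compactness the diameter of what remains tends to $0$, so this procedure computes $\theta$ to any desired accuracy.

For the last statement we use the version of the Rips construction due to Belegradek and Osin \cite{BO08}. Given a finitely presented group $G$ and a non-elementary hyperbolic group $N$, it provides a hyperbolic group $G'$ and a surjection $G'\to G$ whose kernel is a quotient of $N$. Take $N=A_5*A_5$. Finite subgroups of $\HS$ are cyclic, so every action of $N$ is trivial, and every action of $G'$ factors through $G$. Hence $\Rot(G',\alpha')=\Rot(G,\alpha)$ for any preimage $\alpha'$ of $\alpha$.
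\end{proof}

\begin{proof}[Proof of Proposition \ref{components}]
The image of the middle-thirds Cantor set in $\RR/\ZZ$ is effectively closed and symmetric, and it contains $0$. By Proposition \ref{numbers} it equals $\Rot(G,\alpha)$ for some hyperbolic group $G$. The continuous function $\rho\mapsto\rot(\rho(\alpha))$ thus maps $\mathrm{Hom}(G,\HS)$ onto an uncountable, totally disconnected set, so there are uncountably many components. The space $\mathrm{Hom}(G,\HS)$ is separable, so these components cannot all be open. It is therefore not locally connected.
\end{proof}

\begin{example}
Let $A$ be an r.e.\ set of positive integers that is not recursive, and let $\theta=\sum_{k\in A}4^{-k}$. This number is not computable. By \cite{Cal06} it is forced by a countable group, but by Theorem \ref{main} it is not forced by any finitely generated, recursively presented group. On the other hand $\theta$ is the limit of a computable increasing sequence of rationals, so $\{0\}\cup[\theta,1-\theta]$ is effectively closed. Hence $\theta$ is the least positive rotation number of some element of a hyperbolic group.
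\end{example}

Theorem \ref{main} prescribes the image of $\phi^*$ but gives no control over its fibres, since the proof of Proposition \ref{extension} involves many choices. We close with the corresponding question.

\begin{question}
Can the finitely presented group in Theorem \ref{main} be chosen so that $\phi^*:\vX(G)\to X$ is a bijection?
\end{question}

\end{document}
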